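\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\title{Sharp Bounds for the Energy of Harmonic Extensions\\ via the Loewner Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the Loewner energy $I^L$ of a Jordan curve with the anti-holomorphic energy $\E$ of the harmonic extension of its welding homeomorphism to the hyperbolic plane, answering a question of Martin and Yao. We prove that $\pi I^L\le\E\le C\,(I^L+(I^L)^3)$ with a universal constant $C$. The constant $\pi$ is optimal at every energy level, and the exponent $3$ is optimal.
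\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background on the Loewner Energy}

The Loewner energy $I^L$ of Rohde and Wang \cite{RW} is a M\"obius-invariant functional on Jordan curves that vanishes only on circles. It comes from the theory of Schramm--Loewner evolutions, and Wang \cite{Wang} showed that $\pi I^L$ is the universal Liouville action of Takhtajan and Teo \cite{TT}. The curves of finite energy are the \emph{Weil--Petersson quasicircles}. Many other quantities are finite on exactly this class, and Bishop \cite{Bishop} asked how they compare with one another. For the M\"obius energy, see the recent work of Martino and Wang \cite{MaW}. This article treats the energy of the harmonic extension.

We equip the unit disk $\D$ with the metric $\rho|dz|$ of curvature $-1$, where $\rho(z)=2/(1-|z|^2)$. We write $d$ for the hyperbolic distance, $dA$ for the hyperbolic area, and $\|\cdot\|_p$ for the norm of $L^p(\D,dA)$. Lebesgue measure is denoted by $|dz|^2$, and $|X|$ is the Lebesgue measure of a set $X$.

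Let $\gamma\subset\widehat{\C}$ be a quasicircle with complementary components $\Omega$ and $\Omega^*$, and let $f:\D\to\Omega$ and $g:\D\to\Omega^*$ be conformal maps. With $\iota(z)=\bar z$, the \emph{welding homeomorphism} of $\gamma$ is
\[
\varphi=\iota\circ g^{-1}\circ f|_{S^1}.
\]
Every quasisymmetric homeomorphism of $S^1$ (always assumed to preserve orientation) arises in this way, from a curve that is unique up to M\"obius maps. We put $I^L(\varphi)=I^L(\gamma)$, and call $\varphi$ Weil--Petersson if this number is finite. One has $I^L(\varphi^{-1})=I^L(\varphi)$. We will use three expressions for the energy.

\begin{theorem}[Takhtajan--Teo \cite{TT}, Wang \cite{Wang}]\label{formulas}
Let $\gamma$ be a quasicircle.
\begin{enumerate}
\item[(1)] If $\infty\in\Omega^*$ and $h:\C\setminus\overline{\D}\to\Omega^*\setminus\{\infty\}$ is conformal with $h(\infty)=\infty$, then
\begin{equation}\label{liouville}
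\pi I^L(\gamma)=\int_{\D}\left|\frac{f''}{f'}\right|^2|dz|^2+\int_{\C\setminus\overline{\D}}\left|\frac{h''}{h'}\right|^2|dz|^2+4\pi\log\left|\frac{f'(0)}{h'(\infty)}\right|.
\end{equation}
\item[(2)] If $\infty\in\gamma$ and $f_1,f_2$ map the upper half-plane $\Hp$ conformally onto $\Omega,\Omega^*$ and fix $\infty$, then
\begin{equation}\label{frames}
\pi I^L(\gamma)=\sum_{j=1}^2\int_{\Hp}\big|\nabla\log|f_j'|\big|^2|dz|^2=\sum_{j=1}^2\int_{\Hp}|\nabla\arg f_j'|^2|dz|^2.
\end{equation}
\item[(3)] Let $B_f$ be the Grunsky operator, that is, the integral operator on $L^2(\D,|dz|^2)$ with kernel
\[
k_f(x,y)=\frac1\pi\left(\frac{f'(x)f'(y)}{(f(x)-f(y))^2}-\frac1{(x-y)^2}\right).
\]
If $\gamma$ is Weil--Petersson, then $B_f$ and $B_g$ are Hilbert--Schmidt, and
\begin{equation}\label{det}
I^L(\gamma)=-12\log\det(1-B_f^*B_f)=-12\log\det(1-B_g^*B_g).
\end{equation}
\end{enumerate}
\end{theorem}

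In \eqref{frames}, $\arg f_j'\circ f_j^{-1}$ is the angle of a harmonic moving frame tangent to $\gamma$, and $\log|f_j'|$ is the associated conformal factor. For this reading of the Loewner energy as the Dirichlet energy of a frame, see Viklund--Wang \cite{VW} and Michelat--Wang \cite{MiW}. We will use the conformal factor to control distances, and the angle to estimate the energy of examples.

\subsection{Harmonic Extensions and Their Anti-Holomorphic Energy}

For a map $F\in W^{1,2}_{\mathrm{loc}}(\D,\D)$, set $\partial F=\rho(F)F_z/\rho$ and $\bar\partial F=\rho(F)F_{\bar z}/\rho$, and
\[
H_F=|\partial F|^2,\qquad L_F=|\bar\partial F|^2,\qquad J_F=H_F-L_F,\qquad \Phi_F=\partial F\cdot\overline{\bar\partial F}.
\]
Thus $J_F$ is the hyperbolic Jacobian, $\sqrt{H_F}+\sqrt{L_F}$ is the operator norm of the differential, and $\rho^2\Phi_F$ is the Hopf differential. We drop the subscript when no confusion can arise. The \emph{anti-holomorphic energy} of $F$ is
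\[
E(F)=\int_{\D}L_F\,dA.
\]
If $w$ is a quasiconformal self-map of $\D$ with Beltrami coefficient $\mu$, a change of variables gives
\begin{equation}\label{inverse}
E(w^{-1})=\int_{\D}\frac{|\mu|^2}{1-|\mu|^2}\,dA.
\end{equation}

\begin{theorem}[Markovi\'c \cite{Markovic}, Li--Tam \cite{LT}, Benoist--Hulin \cite{BH}, Wan \cite{Wan}]\label{harmonic}
Every quasisymmetric $\varphi$ has a unique quasiconformal harmonic extension $F_\varphi:\D\to\D$. It is a diffeomorphism, and no other harmonic map lies at bounded distance from it. For this map, $\rho^2\Phi$ is holomorphic, $\Phi$ and $H$ are bounded, and
\begin{equation}\label{bochner}
H\ge1,\qquad \Delta\log H=2(H-L-1),
\end{equation}
where $\Delta$ is the hyperbolic Laplacian.
\end{theorem}

We define $\E(\varphi)=E(F_\varphi)\in[0,\infty]$.

\begin{theorem}[Diaf--Markovi\'c--Mesbah \cite{DMM}, Martin--Yao \cite{MY}]
A quasisymmetric homeomorphism $\varphi$ is Weil--Petersson if and only if $\E(\varphi)<\infty$.
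\end{theorem}

Both papers also show that $F_\varphi$ minimises $E$ in a suitable class of extensions. Martin and Yao work in curvature $-4$, so their canonical energy $\mathcal S$ equals $\E/4$. They compare it with the norm of the Hopf differential, and they ask how it compares with the Loewner energy. The estimates known to us that relate the Loewner energy to the $L^2$ norm of a Beltrami coefficient, such as those following from \cite{Cui,TT}, have constants that depend on the maximal dilatation.

\subsection{Main Results}

\begin{main}\label{A}
There is a universal constant $C$ such that every quasisymmetric homeomorphism $\varphi$ of the circle satisfies
\begin{equation}\label{mainineq}
\pi I^L(\varphi)\le\E(\varphi)\le C\left(I^L(\varphi)+I^L(\varphi)^3\right).
\end{equation}
The first inequality is strict when $0<I^L(\varphi)<\infty$.
\end{main}

Neither side of \eqref{mainineq} can be improved, apart from the value of $C$.

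\begin{main}\label{B}
There is a universal constant $c>0$ such that for all $s>0$,
\[
\inf\{\E(\varphi):I^L(\varphi)=s\}=\pi s,\qquad \sup\{\E(\varphi):I^L(\varphi)\le s\}\ge c\,(s+s^3).
\]
\end{main}

In particular, the two energies are not comparable. The first statement below expresses the lower bound without reference to harmonic maps.

\begin{maincor}\label{C}
\begin{enumerate}
\item[(1)] Every quasiconformal self-map $w$ of $\D$ with Beltrami coefficient $\mu$ satisfies
\[
I^L(w|_{S^1})\le\frac1\pi\int_{\D}\frac{|\mu|^2}{1-|\mu|^2}\,dA.
\]
\item[(2)] Normalise the Weil--Petersson metric so that a harmonic Beltrami differential $\mu$ has norm $\|\mu\|_2$. Then $d_{\mathrm{WP}}(\mathrm{id},\varphi)^2\le\E(\varphi)$ for every Weil--Petersson $\varphi$.
\item[(3)] We have $\E(\varphi^{-1})\le C(\E(\varphi)+\E(\varphi)^3)$ with a universal constant $C$.
\end{enumerate}
\end{maincor}

\begin{rem}
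\begin{enumerate}
\item[(1)] For the lower bound we deform the conformal structure of the domain in the direction of the Hopf differential, and show that $\sqrt{\E}$ decreases at least as fast as $\sqrt{\pi I^L}$ can vary. That the Hopf differential is the gradient of the energy is classical for closed surfaces \cite{Tromba}. Gradient descent on the Weil--Petersson universal Teichm\"uller space was used, for the Liouville action, by Bridgeman, Bromberg, Vargas Pallete and Wang \cite{BBVW}.
\item[(2)] For the upper bound we invert the Ahlfors--Weill map \cite{AW} outside a set of area $O(I^L)$, and extend the inverse over this set with Lipschitz constant $O(1+I^L)$. This is the origin of the exponent $3$. We make no attempt to compute $C$.
\end{enumerate}
\end{rem}

Both bounds rely on the following form of the Dirichlet principle. Our competitors need not be monotone, so it does not follow from the statements in \cite{DMM,MY}. We prove it in the appendix.

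\begin{lemma}\label{dirichlet}
Let $\varphi$ be quasisymmetric, and let $G:\D\to\D$ be a continuous map in $W^{1,2}_{\mathrm{loc}}$ with $\sup_{\D}d(G,F_\varphi)<\infty$. Then $\E(\varphi)\le E(G)$.
\end{lemma}

By the Morse lemma, two quasi-isometric embeddings of the hyperbolic plane into itself with the same boundary homeomorphism are at bounded distance. Hence Lemma \ref{dirichlet} applies to all quasiconformal extensions and to all Lipschitz quasi-isometric extensions of $\varphi$.

\section{The Grunsky Kernel and the First Variation of the Loewner Energy}

Let $\gamma$ be a Weil--Petersson quasicircle, and transport $d$ and $dA$ to $\Omega$ by $f$. The corresponding objects on $\Omega^*$ carry a star. The conformal radii are $r(f(x))=(1-|x|^2)|f'(x)|$ on $\Omega$ and $r^*(g(y))=(1-|y|^2)|g'(y)|$ on $\Omega^*$. The function
\[
\tau(z,w)=\frac{r(z)\,r^*(w)}{|z-w|^2},\qquad z\in\Omega,\ w\in\Omega^*,
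\]
is M\"obius invariant, and this defines it also when $z$ or $w$ is $\infty$.

Given $z\in\Omega$, we may apply a M\"obius map and choose $f$ so that $z=\infty$ and
\[
f(x)=\frac1x+\sum_{n\ge1}a_nx^n.
\]
We call this the \emph{normal position} at $z$, and we set $b(z)=\sum_{n\ge1}n|a_n|^2$. In normal position $\tau(\infty,w)=r^*(w)$, and the area theorem gives $|\Omega^*|=\pi(1-b(z))$, because $|\gamma|=0$. In invariant form, this is the Bergman--Schiffer identity \cite{BS}. Defining $b^*$ on $\Omega^*$ in the same way, we have
\begin{equation}\label{schiffer}
\frac1{4\pi}\int_{\Omega^*}\tau(z,w)^2\,dA^*(w)=1-b(z),\qquad \frac1{4\pi}\int_{\Omega}\tau(z,w)^2\,dA(z)=1-b^*(w).
\end{equation}
Finally, if $S_g$ is the Schwarzian derivative of $g$, we put $\sigma_g(y)=\frac12(1-|y|^2)^2S_g(y)$.

\begin{lemma}\label{grunsky}
We have
\begin{equation}\label{bint}
\int_\Omega b\,dA\le\frac\pi3I^L(\gamma),\qquad\int_{\Omega^*}b^*\,dA^*\le\frac\pi3I^L(\gamma),
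\end{equation}
and
\begin{equation}\label{sigmaint}
\|\sigma_g\|_2^2\le\pi I^L(\gamma).
\end{equation}
The inequality \eqref{sigmaint} is strict unless $\gamma$ is a circle.
\end{lemma}

\begin{proof}
By \eqref{det}, $12\|B_f\|_{\HS}^2$ and $12\|B_g\|_{\HS}^2$ are at most $I^L(\gamma)$, with strict inequality unless $\gamma$ is a circle.

The kernel $k_f$ does not change when $f$ is post-composed with a M\"obius map. It transforms as a differential in each variable when $f$ is pre-composed with an automorphism of $\D$. In normal position, $k_f(0,y)=-\frac1\pi\sum na_ny^{n-1}$. Therefore
\[
b(f(x))=\pi(1-|x|^2)^2\int_{\D}|k_f(x,y)|^2|dy|^2
\]
for all $x$. Integration gives $\int_\Omega b\,dA=4\pi\|B_f\|^2_{\HS}$, and \eqref{bint} follows.

Now write $k_g(x,y)=\sum_{m,n\ge0}c_{mn}x^my^n$, so that $\|B_g\|_{\HS}^2=\pi^2\sum\frac{|c_{mn}|^2}{(m+1)(n+1)}$. Let $P_N=(N+1)(N+2)(N+3)$. We have
\[
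S_g(y)=6\pi k_g(y,y),\qquad\int_{\D}(1-|y|^2)^2|y|^{2N}|dy|^2=\frac{2\pi}{P_N},\qquad\sum_{m+n=N}(m+1)(n+1)=\frac{P_N}6.
\]
The Cauchy--Schwarz inequality then yields
\[
\|\sigma_g\|_2^2=\int_{\D}(1-|y|^2)^2|S_g|^2|dy|^2=36\pi^2\sum_{N\ge0}\frac{2\pi}{P_N}\Big|\sum_{m+n=N}c_{mn}\Big|^2\le12\pi\|B_g\|_{\HS}^2.\qedhere
\]
\end{proof}

We also record that if $\rho^2\Phi$ is holomorphic, the mean value inequality at the origin and M\"obius invariance give
\begin{equation}\label{supbound}
\|\Phi\|_\infty^2\le\frac3{4\pi}\|\Phi\|_2^2.
\end{equation}

Let $\nu$ be a smooth compactly supported function on $\D$. For real $s$ with $|s|\,\|\nu\|_\infty<1$, let $\Psi_s$ be the quasiconformal self-map of $\D$ with Beltrami coefficient $s\nu$ that fixes $\pm1$ and $i$, and let $\psi_s=\Psi_s|_{S^1}$. Let $\nu_s$ be the derivative at $\eps=0$ of the Beltrami coefficient of $\Psi_{s+\eps}\circ\Psi_s^{-1}$. Then
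\begin{equation}\label{nus}
|\nu_s|\circ\Psi_s=\frac{|\nu|}{1-s^2|\nu|^2}.
\end{equation}

\begin{theorem}[Takhtajan--Teo {\cite[Chapter 2]{TT}}, see also Sung--Wang \cite{SW}]\label{variation}
Let $\theta$ be a Weil--Petersson homeomorphism. Then $\psi_s\circ\theta$ is Weil--Petersson, and its energy is a $C^1$ function of $s$. If $\psi_s\circ\theta=\iota\circ g_s^{-1}\circ f_s$ is its welding decomposition, then
\[
\pi\frac{d}{ds}I^L(\psi_s\circ\theta)=2\Re\int_{\D}\overline{\nu_s(\bar y)}\,\sigma_{g_s}(y)\,dA(y).
\]
\end{theorem}

By \eqref{sigmaint}, this derivative is at most $2\sqrt{\pi I^L(\psi_s\circ\theta)}\,\|\nu_s\|_2$ in absolute value. Hence, for $t>0$,
\begin{equation}\label{length}
\sqrt{\pi I^L(\psi_t\circ\theta)}\le\sqrt{\pi I^L(\theta)}+\int_0^t\|\nu_s\|_2\,ds.
\end{equation}

\section{Lower Bound via Deformation of the Conformal Structure}

We begin with bounds for $F_\varphi$ that depend only on $\E(\varphi)$. Since $|\Phi|^2=HL$, the Omori--Yau maximum principle applied to \eqref{bochner} shows that $h=\sup H$ satisfies $h\le1+\|\Phi\|_\infty^2/h$. Thus $h\le1+\|\Phi\|_\infty$. Together with $H\ge1$ and \eqref{supbound}, this gives
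\begin{equation}\label{hopf}
\E(\varphi)\le\|\Phi\|_2^2,\qquad\|\Phi\|_\infty^2\le\frac3{4\pi}\left(1+\|\Phi\|_\infty\right)\E(\varphi).
\end{equation}
So $\|\Phi\|_\infty$ and $\sup H$ are bounded in terms of $\E(\varphi)$. Moreover, the Beltrami coefficient $\overline\Phi/H$ of $F_\varphi$ tends to $0$ uniformly as $\E(\varphi)\to0$.

\begin{lemma}\label{step}
For all $E_0>0$ and $\lambda>1$ there is $t\in(0,1)$ with the following property. If $0<\E(\varphi)\le E_0$, then there is a smooth compactly supported $\nu$, with $t\|\nu\|_\infty<1$, such that $\varphi'=\varphi\circ\psi_t^{-1}$ satisfies
\[
\E(\varphi')\le\Big(1-\frac t2\Big)\E(\varphi),\qquad\int_0^t\|\nu_s\|_2\,ds\le\lambda\left(\sqrt{\E(\varphi)}-\sqrt{\E(\varphi')}\right).
\]
\end{lemma}

\begin{proof}
Write $F=F_\varphi$ and $\E=\E(\varphi)$. In this proof, $C$ and the smallness required of $t$ depend only on $E_0$ and $\lambda$. Fix a smooth function $\chi_0:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $R\ge1$, let
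\[
\chi=\chi_0(d(0,\cdot)-R),\qquad\nu=\chi\,\overline\Phi,\qquad a^2=\int_{\D}\chi|\Phi|^2\,dA.
\]
By \eqref{hopf}, we can choose $R$ so large that $a^2\ge(1-t)\E$. Note that $\|\nu\|_2\le a$.

\textbf{Step 1.} The length of the path.

Since $\rho^2\Phi$ is holomorphic and $\|\Phi\|_\infty\le C$, the Cauchy estimates show that the Beltrami differential $\nu$ and its first two covariant derivatives are bounded by $C$, independently of $R$. For $0\le s\le t$, the metric $\rho^2|dz+s\nu\,d\bar z|^2$ is therefore complete, with curvature at least $-1-Cs$. Its area form is $(1-s^2|\nu|^2)\,dA$. The map $\Psi_s$ is conformal from this metric to the hyperbolic one, so Yau's Schwarz lemma \cite{Yau} gives $J_{\Psi_s}\le1+Cs$. By \eqref{nus},
\begin{equation}\label{speed}
\|\nu_s\|_2^2=\int_{\D}\frac{|\nu|^2J_{\Psi_s}}{(1-s^2|\nu|^2)^2}\,dA\le(1+Cs)a^2,\qquad\text{so that}\qquad\int_0^t\|\nu_s\|_2\,ds\le(1+Ct)\,ta.
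\end{equation}

\textbf{Step 2.} The decrease of the energy.

The chain rule and a change of variables give
\begin{equation}\label{Et}
E(F\circ\Psi_t^{-1})=\int_{\D}\frac{|\bar\partial F-t\nu\,\partial F|^2}{1-t^2|\nu|^2}\,dA=\int_{\D}\frac{L-2t\chi|\Phi|^2+t^2\chi^2|\Phi|^2H}{1-t^2\chi^2|\Phi|^2}\,dA.
\end{equation}
As $L\le H\le C$, the right-hand side is at most $\E-(2t-Ct^2)a^2$. The map $F\circ\Psi_t^{-1}$ is a quasiconformal extension of $\varphi'$, so Lemma \ref{dirichlet} gives $\E(\varphi')\le\E-(2t-Ct^2)a^2$. Since $a^2\ge(1-t)\E$, the first inequality of the lemma holds for small $t$. We also get
\[
\sqrt{\E}-\sqrt{\E(\varphi')}\ge\frac{(2t-Ct^2)a^2}{2\sqrt{\E}}\ge(1-Ct)\,ta.
\]
Together with \eqref{speed}, this gives the second inequality for small $t$.
\end{proof}

\begin{theorem}\label{lower}
Every quasisymmetric $\varphi$ satisfies $\pi I^L(\varphi)\le\E(\varphi)$. The inequality is strict if $0<I^L(\varphi)<\infty$.
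\end{theorem}

\begin{proof}
We may assume that $E_0=\E(\varphi)$ is finite. If it is zero, then $F_\varphi$ is an automorphism and $I^L(\varphi)=0$. So let $0<E_0<\infty$, and fix $\lambda>1$.

\textbf{Step 1.} Iteration.

Put $\varphi_0=\varphi$ and $\theta_0=\mathrm{id}$. Given $\varphi_n$, let $\psi^{(n)}$ be the homeomorphism $\psi_t$ provided by Lemma \ref{step}, or the identity if $\E(\varphi_n)=0$. Define
\[
\varphi_{n+1}=\varphi_n\circ(\psi^{(n)})^{-1},\qquad\theta_{n+1}=\psi^{(n)}\circ\theta_n.
\]
Then $\varphi=\varphi_n\circ\theta_n$ and $\E(\varphi_n)\le(1-t/2)^nE_0$. Summing \eqref{length} over the steps, we obtain
\begin{equation}\label{telescope}
\sqrt{\pi I^L(\theta_n)}\le\lambda\sum_{k<n}\left(\sqrt{\E(\varphi_k)}-\sqrt{\E(\varphi_{k+1})}\right)\le\lambda\sqrt{E_0}.
\end{equation}

\textbf{Step 2.} Passage to the limit.

By \eqref{hopf}, $F_{\varphi_n}$ is $K_n$-quasiconformal with $K_n\to1$. Let $\gamma$ be the curve with welding $\varphi$, normalised so that $0\in\Omega$, $1\in\gamma$ and $\infty\in\Omega^*$. Since $\theta_n=\varphi_n^{-1}\circ\varphi$, the homeomorphism $\theta_n$ is the welding of $\omega_n(\gamma)$ for a $K_n$-quasiconformal map $\omega_n$ of the sphere fixing $0$, $1$ and $\infty$. The maps $\omega_n$ converge uniformly to the identity. Hence the normalised conformal maps onto the two sides of $\omega_n(\gamma)$ converge locally uniformly to those of $\gamma$. Fatou's lemma in \eqref{liouville} gives
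\[
\pi I^L(\varphi)\le\liminf_{n\to\infty}\pi I^L(\theta_n)\le\lambda^2E_0.
\]
We conclude by letting $\lambda\to1$.

\textbf{Step 3.} Strict inequality.

Suppose that $0<\pi I^L(\varphi)=\E(\varphi)<\infty$, and take $\nu=\chi\overline\Phi$ as above. By Lemma \ref{dirichlet} and the inequality just proved, the function
\[
t\longmapsto E(F_\varphi\circ\Psi_t^{-1})-\pi I^L(\psi_t\circ\varphi^{-1})
\]
is non-negative near $t=0$. It vanishes at $0$, so its derivative vanishes there too. By \eqref{Et} and Theorem \ref{variation}, we get $\int\chi|\Phi|^2dA\le\|\Phi\|_2\|\sigma_{g_0}\|_2$, where $g_0$ is associated with $\varphi^{-1}$. Letting $R\to\infty$ and using \eqref{hopf} and Lemma \ref{grunsky}, we find
\[
\E(\varphi)\le\|\Phi\|_2^2\le\|\sigma_{g_0}\|_2^2<\pi I^L(\varphi),
\]
a contradiction.
\end{proof}

\section{Upper Bound via an Extension Built from Conformal Radii}

In this section $\gamma$ is a Weil--Petersson quasicircle with welding $\varphi$, and $I=I^L(\gamma)$. All constants are universal. For $z\in\Omega$, define
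\[
m(z)=\sup_{w\in\Omega^*}\tau(z,w).
\]
In normal position, $r^*(w)^2\le|\Omega^*|/\pi\le1$. Hence $m\le1$, which is Lavrentiev's inequality. For a simply connected domain in $\C$, Koebe's theorems \cite{Pommerenke} state that
\begin{equation}\label{koebe}
r(z)\le4\operatorname{dist}(z,\partial\Omega),\qquad|\log r(z)-\log r(z')|\le2\,d(z,z').
\end{equation}
Sending $w$ to $\infty$, we see that $\log\tau(\cdot,w)$ is $2$-Lipschitz for $d$. So $\log m$ is $2$-Lipschitz as well.

\begin{rem}
If $\Omega=\D$, then $\tau(z,w)=(1-|z|^2)(|w|^2-1)/|z-w|^2$. Thus $m\equiv1$, and the supremum is attained at the reflected point $w=1/\bar z$. We will show that a general curve behaves similarly outside a set of area $O(I)$.
\end{rem}

\begin{lemma}\label{area}
For every $\eps>0$ there is $C_\eps$, independent of $\gamma$, such that $\{m\le1-\eps\}$ has hyperbolic area at most $C_\eps I$.
\end{lemma}

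\begin{proof}
Define
\[
e(z)=b(z)+\frac1{4\pi}\int_{\Omega^*}\tau(z,w)^2\,b^*(w)\,dA^*(w).
\]
By \eqref{schiffer}, \eqref{bint} and Fubini's theorem, $\int_\Omega e\,dA\le\frac{2\pi}3I$. By Markov's inequality, it suffices to prove the following: for any sequence of curves $\gamma_k$ and points $z_k\in\Omega_k$ with $e(z_k)\to0$, we have $m(z_k)\to1$.

\textbf{Step 1.} The domains $\Omega_k^*$ converge in measure to $\D$.

Put $\gamma_k$ in normal position at $z_k$. Since $b(z_k)\to0$, the functions $f_k(x)-1/x$ tend to $0$ locally uniformly in $\D$. Hence $\Omega_k^*\subset\{|w|<1+o(1)\}$. As $|\Omega_k^*|\to\pi$, it follows that $A_k=|\Omega_k\cap\D|\to0$. The second term of $e(z_k)$ equals $\frac1\pi\int_{\Omega_k^*}b^*|dw|^2$, and it also tends to $0$. So for fixed $\alpha\in(0,\frac14)$, the set
\[
W_k=\{w\in\Omega_k^*:|w|<\alpha,\ b^*(w)<\alpha\}
\]
satisfies $|W_k|\to\pi\alpha^2$. For $w\in W_k$, the second identity in \eqref{schiffer} gives
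\begin{equation}\label{mass}
\pi(1-\alpha)\le\int_{\Omega_k}\frac{r^*(w)^2}{|\zeta-w|^4}\,|d\zeta|^2,
\end{equation}
and $|\zeta-w|\ge r^*(w)/4$ on $\Omega_k$ by \eqref{koebe}.

\textbf{Step 2.} Most points of $W_k$ have $r^*>\frac14$.

Let $w\in W_k$ with $r^*(w)\le\frac14$. The Euclidean disk $Q$ of centre $w$ and radius $2r^*(w)$ lies in $\D$. Its complement contributes at most $\pi/4$ to the integral in \eqref{mass}, so $Q$ contributes at least $\pi/2$. The integrand is at most $256/r^*(w)^2$, whence $|\Omega_k\cap Q|\ge2^{-11}|Q|$. By the Hardy--Littlewood maximal inequality for the indicator function of $\Omega_k\cap\D$, such points $w$ form a set of measure at most $CA_k$, which tends to $0$.

\textbf{Step 3.} Conclusion.

For large $k$ we can therefore pick $w_k\in W_k$ with $r^*(w_k)>\frac14$. Splitting \eqref{mass} at $|\zeta|=1$, we get
\[
\pi(1-\alpha)\le r^*(w_k)^2\left(\frac\pi{(1-\alpha)^2}+16^4A_k\right).
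\]
Since $m(z_k)\ge r^*(w_k)$, this gives $\liminf m(z_k)^2\ge(1-\alpha)^3$. As $\alpha$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{local}
There is a universal $\eps\in(0,\frac12)$ with the following property. For $z$ in the open set $U=\{m>1-\eps\}$, the function $\tau(z,\cdot)$ attains its maximum at a unique point $R(z)$. The map $G_0=\iota\circ g^{-1}\circ R\circ f$ is smooth on $f^{-1}(U)$, its differential has hyperbolic norm at most $2$, and
\begin{equation}\label{goodenergy}
\int_{f^{-1}(U)}L_{G_0}\,dA\le\frac{4\pi}3I.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Definition of $R$.

Suppose that $\tau(z,w)>1-\eps$. Take the normal position at $z$, and choose $g$ with $g(0)=w$ and $g'(0)>0$. Then $g'(0)=\tau(z,w)$, and
\[
\int_{\D}|g'-1|^2|dy|^2=|\Omega^*|-2\pi g'(0)+\pi\le2\pi\eps.
\]
Hence $(1-|y|^2)|g'(y)-1|\le\sqrt{2\eps}$ on $\D$, and
\[
\tau(z,g(y))=(1-|y|^2)|g'(y)|\le1-|y|^2+\sqrt{2\eps}.
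\]
For small $\eps$, the set where $\tau(z,g(y))>1-\eps$ is thus contained in $\{|y|<\frac12\}$. On this disk $g'$ is close to $1$ in $C^2$, uniformly as $\eps\to0$. We fix $\eps$ so small that, on this disk, $\log\tau(z,g(y))$ has negative definite Hessian and $|\sigma_g|\le\frac12$.

Then $\tau(z,\cdot)$ has exactly one critical point with value greater than $1-\eps$. It is the maximum $R(z)$, and it is non-degenerate. By the implicit function theorem, $R$ is smooth.

\textbf{Step 2.} The differential of $G_0$.

Return to a general position, and write $z=f(x)$ and $R(z)=g(y)$. The equation $\partial_y\log\tau=0$ reads
\begin{equation}\label{critical}
-\frac{\bar y}{1-|y|^2}+\frac{g''(y)}{2g'(y)}+\frac{g'(y)}{f(x)-g(y)}=0.
\end{equation}
It determines $f(x)$ from $y$, by the formula of Ahlfors and Weill. In particular, $G_0$ is injective.

By invariance, it is enough to compute the differential when $x=y=0$ and $f(0),g(0)$ are finite. Differentiating \eqref{critical}, and using \eqref{critical} again to eliminate $g'/(f-g)$ from the coefficient of $dy$, we find
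\[
d\bar y-\sigma\,dy=-\kappa\,dx,\qquad\sigma=\tfrac12S_g(0)=\sigma_g(0),\qquad\kappa=\frac{f'(0)g'(0)}{(f(0)-g(0))^2}.
\]
Here $|\kappa|=m(z)\le1$ and $|\sigma|\le\frac12$. Since $G_0(x)=\bar y$, we obtain $(1-|\sigma|^2)\,dG_0=-\kappa\,dx-\sigma\bar\kappa\,d\bar x$. The differential therefore has norm $|\kappa|/(1-|\sigma|)\le2$, and at every point
\[
L_{G_0}=\frac{|\sigma_g(y)|^2}{1-|\sigma_g(y)|^2}\,J_{G_0}\le\frac43|\sigma_g(y)|^2J_{G_0}.
\]
As $G_0$ is injective, a change of variables and \eqref{sigmaint} give \eqref{goodenergy}.
\end{proof}

To control $R$ across the complement of $U$, we use the conformal factor in \eqref{frames}.

\begin{lemma}\label{rough}
If $\tau(z_1,w_1)\ge\frac12$ and $\tau(z_2,w_2)\ge\frac12$, then
\[
d^*(w_1,w_2)\le4\,d(z_1,z_2)+I+14,\qquad d(z_1,z_2)\le4\,d^*(w_1,w_2)+I+14.
\]
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove the first inequality. Let $T=d^*(w_1,w_2)>0$, and send to $\infty$ the endpoint on $\gamma$ of the geodesic ray from $w_1$ through $w_2$. There is a conformal map $f_2:\Hp\to\Omega^*$ fixing $\infty$ with $f_2(i)=w_1$ and $f_2(ie^T)=w_2$.

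For a holomorphic function $u$ on $\D$ and $|x|=\tanh(T/2)$, the Cauchy--Schwarz inequality for the Taylor series gives
\[
|u(x)-u(0)|^2\le\log\frac1{1-|x|^2}\cdot\frac1\pi\int_{\D}|u'|^2|dz|^2\le\frac T\pi\int_{\D}|u'|^2|dz|^2.
\]
We transfer this inequality to $\Hp$ and apply it to $\log f_2'$. Since $r^*(f_2(\zeta))=2\operatorname{Im}\zeta\,|f_2'(\zeta)|$, formula \eqref{frames} gives
\[
\log\frac{r^*(w_2)}{r^*(w_1)}\ge T-\sqrt{IT}\ge\frac{T-I}2.
\]
On the other hand, $|z_j-w_j|\ge\frac14\max\{r(z_j),r^*(w_j)\}$ by \eqref{koebe}. The hypothesis then implies that $r^*(w_j)/r(z_j)\in[\frac1{32},32]$. Using \eqref{koebe} again, we get
\[
\log\frac{r^*(w_2)}{r^*(w_1)}\le2\,d(z_1,z_2)+2\log32.
\]
The lemma follows, since $4\log32<14$.
\end{proof}

\begin{theorem}\label{upper}
We have $\E(\varphi)\le C(I+I^3)$.
\end{theorem}

\begin{proof}
Let $\eps$ be as in Lemma \ref{local}. Let $X\subset\D$ be the closed set where $m\circ f\ge1-\eps/2$.

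\textbf{Step 1.} The complement of $X$.

By Lemma \ref{area}, $\D\setminus X$ has hyperbolic area at most $CI$. It is also bounded for $d$. Indeed, as $\log m$ is Lipschitz, a ball of fixed radius about any of its points lies in $\{m\circ f\le1-\eps/4\}$, and this set has finite area.

\textbf{Step 2.} Construction of a Lipschitz map.

Let $x,x'\in X$. If $d(x,x')\le\eps/8$, then $m\circ f\ge(1-\eps/2)e^{-\eps/4}>1-\eps$ on the segment $[x,x']$. Lemma \ref{local} then gives $d(G_0(x),G_0(x'))\le2\,d(x,x')$. If $d(x,x')>\eps/8$, we apply Lemma \ref{rough}. In both cases,
\[
d(G_0(x),G_0(x'))\le\Lambda\,d(x,x'),\qquad\Lambda=4+\frac8\eps(I+14).
\]
The Kirszbraun theorem of Lang and Schroeder \cite{LS} states that a $1$-Lipschitz map from a subset of a space of curvature at least $-1$ to a complete $\mathrm{CAT}(-1)$ space has a $1$-Lipschitz extension to the whole space. We apply it to the source $(\D,\Lambda d)$, whose curvature is $-\Lambda^{-2}$. Thus $G_0|_X$ extends to a $\Lambda$-Lipschitz map $G:\D\to\D$.

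\textbf{Step 3.} The boundary values of $G$.

By Step 1 and the second inequality of Lemma \ref{rough}, $G$ is a quasi-isometric embedding. Normalise $\gamma$ so that $\infty\in\Omega$. Then $r^*$ is bounded, and $r(z)\to0$ as $z\to\gamma$. Since $|z-R(z)|^2\le2\,r(z)\,r^*(R(z))$, the map $R$ extends continuously by the identity on $\gamma$. Therefore $G$ has boundary values $\varphi$, and Lemma \ref{dirichlet} applies to it.

\textbf{Step 4.} The energy of $G$.

Almost everywhere on $X$ we have $dG=dG_0$, and almost everywhere on $\D$ we have $L_G\le\Lambda^2$. By \eqref{goodenergy} and Step 1,
\[
\E(\varphi)\le E(G)\le\frac{4\pi}3I+C\Lambda^2I\le C(I+I^3).\qedhere
\]
\end{proof}

Theorems \ref{lower} and \ref{upper} together prove Theorem \ref{A}.

\begin{proof}[Proof of Corollary \ref{C}]
For (1), let $\varphi=w^{-1}|_{S^1}$. Then $\pi I^L(w|_{S^1})=\pi I^L(\varphi)\le\E(\varphi)\le E(w^{-1})$, and we conclude by \eqref{inverse}. Statement (3) follows from Theorem \ref{A} and $I^L(\varphi^{-1})=I^L(\varphi)$.

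For (2), we return to the proof of Theorem \ref{lower}. The Weil--Petersson speed of a path $s\mapsto\psi_s\circ\theta$ is the norm of the orthogonal projection of $\nu_s$ onto the harmonic Beltrami differentials, so it is at most $\|\nu_s\|_2$. As in \eqref{telescope}, we obtain
\[
\sum_nd_{\mathrm{WP}}(\theta_n,\theta_{n+1})\le\lambda\sqrt{\E(\varphi)}.
\]
The Weil--Petersson metric is complete, and convergence for it implies convergence for the Teichm\"uller metric \cite{Cui,TT,GR}. Since $K_n\to1$, the limit of the classes of $\theta_n$ is the class of $\varphi$. Hence $d_{\mathrm{WP}}(\mathrm{id},\varphi)\le\lambda\sqrt{\E(\varphi)}$ for all $\lambda>1$.
\end{proof}

\section{Proof of the Optimality of the Two Bounds}

\subsection{The Constant $\pi$}

We recall the theorem of Ahlfors and Weill \cite{AW}. If $g$ is a locally injective meromorphic function on $\D$ with $\|\sigma_g\|_\infty<1$, then $g$ extends to a quasiconformal map of the sphere whose Beltrami coefficient has modulus $|\sigma_g(y)|$ at $1/\bar y$. Let $\varphi$ be the welding of $g(S^1)$, with $\Omega^*=g(\D)$. Then $y\mapsto f^{-1}(g(1/y))$ is a quasiconformal extension of $\varphi^{-1}$. If $\sigma_g\in L^2$, then $\varphi$ is Weil--Petersson by Corollary \ref{C}. Moreover, \eqref{inverse}, Lemma \ref{dirichlet} and \eqref{sigmaint} give
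\begin{equation}\label{awbound}
\E(\varphi)\le\int_{\D}\frac{|\sigma_g|^2}{1-|\sigma_g|^2}\,dA\le\frac{\pi I^L(\varphi)}{1-\|\sigma_g\|_\infty^2}.
\end{equation}

\begin{lemma}\label{sharplow}
For all $s>0$ and $\delta\in(0,1)$ there is $\varphi$ with $I^L(\varphi)=s$ and $\E(\varphi)\le\pi s/(1-\delta^2)$.
\end{lemma}

\begin{proof}
Let $M_n=\max_{0\le x\le1}(1-x^2)^2x^n$, so that $M_n\le Cn^{-2}$. For $\beta\in[0,\delta]$, choose $g$ with
\[
\sigma_g(y)=\beta M_n^{-1}(1-|y|^2)^2y^n,
\]
and let $\varphi_\beta$ be the corresponding welding. Then $\|\sigma_g\|_\infty=\beta$, and \eqref{sigmaint} gives
\[
\pi I^L(\varphi_\beta)\ge\|\sigma_g\|_2^2=\frac{8\pi\beta^2}{(n+1)(n+2)(n+3)M_n^2}\ge c\beta^2n.
\]
Fix $n$ so large that $I^L(\varphi_\delta)>s$. The Loewner energy is continuous in the Bers embedding of the Weil--Petersson Teichm\"uller space \cite{TT}, hence continuous in $\beta$, and it vanishes at $\beta=0$. So $I^L(\varphi_\beta)=s$ for some $\beta\le\delta$, and \eqref{awbound} applies.
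\end{proof}

\begin{rem}
By \eqref{supbound} and \eqref{sigmaint}, every Weil--Petersson curve satisfies $\|\sigma_g\|_\infty^2\le\frac34I^L$. For $I^L<\frac43$ we therefore have the explicit estimate $\pi I^L\le\E\le\pi I^L/(1-\frac34I^L)$.
\end{rem}

\subsection{The Exponent $3$}

For $a\ge1$, let $\gamma_a$ be the curve through $\infty$ obtained by following these arcs in order:
\begin{enumerate}
\item[(1)] the ray $(-\infty,a]\times\{0\}$, then the right half-circle from $(a,0)$ to $(a,3)$;
\item[(2)] the segment from $(a,3)$ to $(0,3)$, then the left half-circle from $(0,3)$ to $(0,2)$;
\item[(3)] the segment from $(0,2)$ to $(a,2)$, then the right half-circle from $(a,2)$ to $(a,1)$;
\item[(4)] the segment from $(a,1)$ to $(0,1)$, then the left half-circle from $(0,1)$ to $(0,4)$;
\item[(5)] the ray $[0,\infty)\times\{4\}$.
\end{enumerate}
This is a $C^{1,1}$ Jordan curve on the sphere. Let $\Omega^*$ be the component on its left, and let $\varphi_a$ be the welding. The strips $(0,a)\times(0,1)$ and $(0,a)\times(2,3)$ belong to $\Omega^*$, and the strip $(0,a)\times(1,2)$ between them belongs to $\Omega$.

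\begin{lemma}\label{sharpup}
We have $I^L(\varphi_a)\le Ca$ and $\E(\varphi_a)\ge\frac{a^3}{12}-\frac a2$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} A test frame.

The continuous tangent angle $\vartheta$ of $\gamma_a$ takes values in $[0,2\pi]$ and vanishes on both rays. The curvature is at most $2$ and distinct strands are at distance at least $1$. So $\vartheta$ is Lipschitz for the Euclidean distance, with a universal constant. This remains true if we set $\vartheta=0$ outside the rectangle $(-3,a+3)\times(-1,5)$. We extend $\vartheta$ to $\C$ with the same Lipschitz constant. Then the frame $(e^{i\vartheta},ie^{i\vartheta})$ is tangent to $\gamma_a$, and $\int_{\C}|\nabla\vartheta|^2|dz|^2\le Ca$.

Let $f_1,f_2$ be as in \eqref{frames}. By Kellogg's theorem \cite{Pommerenke}, $\arg f_j'$ is continuous on $\overline{\Hp}\cup\{\infty\}$. Its boundary values are those of $\vartheta\circ f_j$, up to an additive constant. The Dirichlet principle for harmonic functions and \eqref{frames} give
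\[
\pi I^L(\gamma_a)\le\int_{\C}|\nabla\vartheta|^2|dz|^2\le Ca.
\]

\textbf{Step 2.} The energy of the harmonic extension.

Define a continuous function $v$ on $\overline{\Omega^*}$ as follows. Let $v(x_1,x_2)=a-x_1$ on $[0,a]\times[2,3]$, let $v=a$ on the half-disk attached to the left side of this rectangle, and let $v=0$ elsewhere. The Dirichlet integral of $v$ equals $a$. On the rectangle, $r^*\le2$ by \eqref{koebe}. Hence the hyperbolic gradient of $v$, whose norm is $\frac12r^*|\nabla v|$, has norm at most $1$.

Let $u=v\circ g\circ\iota\circ F_{\varphi_a}\circ f^{-1}$. This function is locally Lipschitz on $\Omega$, and it extends continuously to $\gamma_a$, where it equals $v$. In particular, $u(x_1,2)=a-x_1$ and $u(x_1,1)=0$ for $0\le x_1\le a$. Integrating along vertical segments, we get
\[
\int_\Omega|\nabla u|^2|dz|^2\ge\int_0^a(a-x_1)^2\,dx_1=\frac{a^3}3.
\]
On the other hand, the squared norm of the differential of $F_{\varphi_a}$ is $(\sqrt H+\sqrt L)^2\le2J+4L$. We change variables in the term containing $J$, and use the gradient bound in the term containing $L$. This gives
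\[
\int_\Omega|\nabla u|^2|dz|^2\le2a+4\,\E(\varphi_a),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The value of the infimum follows from Theorem \ref{lower} and Lemma \ref{sharplow}. These results also show that the supremum is at least $\pi s$, which suffices for bounded $s$. For large $s$, we apply Lemma \ref{sharpup} with $a=s/C$.
\end{proof}

\section{Appendix}

We prove here the Dirichlet principle for the anti-holomorphic energy. The method is exhaustion by balls, as in \cite{BH}. The required uniform bound comes from the convexity of the energy and the spectral gap of the hyperbolic plane.

\begin{proof}[Proof of Lemma \ref{dirichlet}]
Assume that $E(G)<\infty$. Since $F_\varphi$ is a quasi-isometry, there is $M$ such that $d(G(z),G(z'))\le M$ whenever $d(z,z')\le1$.

\textbf{Step 1.} Harmonic replacement.

Let $B_n$ be the hyperbolic ball of centre $0$ and radius $n$. Let $F_n:B_n\to\D$ minimise the Dirichlet energy $\int_{B_n}(H+L)\,dA$ among the maps with the same trace as $G$ \cite[Theorem 2.2]{KS}. The map $F_n$ is smooth and harmonic in $B_n$, and it takes its values in any closed ball containing $G(\overline{B_n})$. The hyperbolic area form is exact, so $\int_{B_n}J_{F_n}\,dA=\int_{B_n}J_G\,dA$. Since $H+L=J+2L$, we deduce that
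\begin{equation}\label{replace}
0\le\int_{B_n}(H_G+L_G)\,dA-\int_{B_n}(H_{F_n}+L_{F_n})\,dA=2\int_{B_n}(L_G-L_{F_n})\,dA\le2E(G).
\end{equation}

\textbf{Step 2.} A uniform bound on the distance.

Let $\delta_n=d(F_n,G)\in W^{1,2}_0(B_n)$, and let $u_t$ be the geodesic homotopy from $u_0=F_n$ to $u_1=G$. As the target is non-positively curved, the convexity inequality of \cite[Section 2.2]{KS} gives
\[
\int_{B_n}|du_t|^2dA\le(1-t)\int_{B_n}|du_0|^2dA+t\int_{B_n}|du_1|^2dA-t(1-t)\int_{B_n}|\nabla\delta_n|^2dA,
\]
where $|du|^2=2(H_u+L_u)$. Using the minimality of $u_0$ and letting $t\to0$, we obtain from \eqref{replace} that $\int|\nabla\delta_n|^2dA\le4E(G)$. The bottom of the spectrum of the hyperbolic plane is $\frac14$, so $\int\delta_n^2\,dA\le16E(G)$.

For $z\in B_{n-1}$, the function $d(F_n(\cdot),G(z))$ is subharmonic, and it is at most $\delta_n+M$ on the unit ball about $z$. The mean value inequality gives
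\[
\delta_n(z)\le C\sqrt{E(G)}+M\qquad\text{for all }z\in B_{n-1}.
\]

\textbf{Step 3.} Conclusion.

By Cheng's interior gradient estimate \cite{Cheng} and elliptic regularity, a subsequence of $(F_n)$ converges in $C^1_{\mathrm{loc}}$ to a harmonic map $F:\D\to\D$. This map is at bounded distance from $G$, hence from $F_\varphi$. So $F=F_\varphi$ by Theorem \ref{harmonic}. Finally, \eqref{replace} and Fatou's lemma give $E(F_\varphi)\le E(G)$.
\end{proof}

\end{document}
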